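# Deterministic (1 − ε)-Approximate Matching in Random-Order Streams in Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic one-pass algorithm that finds a $(1-\varepsilon)$-approximate maximum-weight matching in a general graph whose edges arrive in random order. It uses $O_\varepsilon(n)$ words, which is optimal for every fixed $\varepsilon$, runs in near-linear time, and fails with probability at most $\exp(-n^{1/4})$. The best previous algorithm is randomized and uses $O_\varepsilon(n\log^{C_\varepsilon}n)$ words, with an exponent depending on $\varepsilon$. As a consequence we obtain a semi-streaming algorithm with approximation ratio $1-o(1)$.

## 1. Introduction

Let $G$ be a simple graph on the known vertex set $V=[n]$, with $m$ edges and positive integer weights bounded by $n^{O(1)}$. The edges arrive in uniformly random order. An algorithm reads them once and then outputs a matching. Space is measured in words of $\Theta(\log n)$ bits, and *semi-streaming* means space $n\log^{O(1)}n$. We write $\nu(G)$ for the maximum size of a matching and $\mathrm{OPT}$ for the maximum weight.

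### Previous results

In adversarial order, the greedy ratio $1/2$ is optimal for semi-streaming algorithms [2]. In random order, Konrad, Magniez and Mathieu [15] first beat $1/2$. Later results include the following.

| Reference | Ratio | Space (words) |
|---|---|---|
| Farhadi, Hajiaghayi, Mai, Rao, Rossi [11] | $3/5-o(1)$ bipartite, $6/11-o(1)$ general | $\tilde O(n)$ |
| Bernstein [4] | $2/3-\varepsilon$ | $O_\varepsilon(n\log n)$ |
| Assadi, Behnezhad [1] | $2/3+\varepsilon_0$, for an absolute $\varepsilon_0>0$ | $O(n\log n)$ |
| Farhadi, Hajiaghayi, Mahdavi [10] | $1-\varepsilon$, weighted, randomized | $O_\varepsilon(n\log^{C_\varepsilon}n)$ |
| **Theorem 1** | $1-\varepsilon$, weighted, deterministic | $O_\varepsilon(n)$ |
| **Corollary 2** | $1-o(1)$, weighted, deterministic | $O(n\log\log n)$ |

The state of the art is [10]. The first version of that paper gave a deterministic algorithm with ratio $0.71295$. Earlier, Hashemi and Wrzos-Kaminska [13] obtained $2/3-\varepsilon$ for weighted graphs. On the negative side, some ratio of the form $1-\Theta(1/\log n)$ requires space $n^{1+\Omega(1/\log\log n)}$ [1].

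### New results

Let $\mathrm{Tow}(0)=1$ and $\mathrm{Tow}(h+1)=2^{\mathrm{Tow}(h)}$.

**Theorem 1.** *There are a constant $c$ and a deterministic one-pass algorithm with the following guarantees. Given only $n$ and $\varepsilon\in(0,1)$, it outputs a matching of weight at least $(1-\varepsilon)\mathrm{OPT}$ with probability at least $1-\exp(-n^{1/4})$ over the order. On every order it uses at most $f(\varepsilon)\,n$ words and $f(\varepsilon)(m+n)\log n$ time, where $f(\varepsilon)=\mathrm{Tow}(\lceil c/\varepsilon\rceil)$.*

For large $n$, the choice $\varepsilon=2c/\log^* n$ gives $f(\varepsilon)\le\log\log n$. Hence:

**Corollary 2.** *A deterministic one-pass algorithm using $O(n\log\log n)$ words achieves ratio $1-O(1/\log^*n)$ on general weighted graphs, with probability at least $1-\exp(-n^{1/4})$.*

Thus both constants $3/5$ and $6/11$ in [11] can be replaced by $1$. The bound in [10] does not give this, even with randomization, because its polylogarithmic exponent depends on $\varepsilon$.

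**The space in Theorem 1 is optimal for fixed $\varepsilon$.** Let the input be a random perfect matching between two fixed sets of $t=\lfloor n/2\rfloor$ vertices, and fix the algorithm's random bits, if any. The final memory state determines the output. An output with at least $\alpha t$ edges is valid for at most $(t-\lceil\alpha t\rceil)!$ of the $t!$ inputs. So achieving ratio $\alpha$ with probability $1/2$ requires at least $\lceil\alpha t\rceil!/2$ states. This is $\Omega_\alpha(n)$ words.

### Approach and credit

We follow the framework of [10]. A short prefix of the stream is used to construct filters that select a sparse graph $C$ from later edges. Vertex prices, computed locally on $C$, indicate which further edges are needed. Most of $C$ has not yet arrived, so the prices are hidden, and only averages of them can be estimated.

The sampling lemma of [10] handles this by processing degree scales from high to low. We replace it with a constant number of greedy scans:

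1. Make one copy of each vertex for each possible price. The copy with the correct price is the *true* copy.
2. Greedily build a graph of maximum degree $K$ from edges that violate the prices of the copies.
3. Raise the price of each copy in proportion to its estimated number of true neighbours, and repeat.

Prices are bounded. Double counting then shows that in some scan few true copies reach degree $K$. Apart from the edges at those few vertices, all edges violating the true prices lie in the sparse residual graph of that scan.

The second ingredient is an estimator for the true copies that changes by a bounded amount when one sampled edge changes. It needs no bound on the degrees of $C$. This lets $K$ be a constant, and it gives failure probabilities small enough to remove all internal randomness.

Estimating local statistics from random-order streams goes back to [16, 18]. Our smoothing polynomial is in the spirit of estimators for unseen species [17]. The price analysis uses the usual potential for online gradient descent [19]. Other ingredients are credited where they are used.

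## 2. Preliminaries

Fix $\varepsilon\le1/20$ such that $g=1/\varepsilon$ is an integer. We prove the ratio $1-17\varepsilon$; Theorem 1 follows by rescaling. Put
$$W=g^g,\qquad n_1=\lceil n^{1/3}\rceil .$$

From now on $O_\varepsilon(\cdot)$ hides a factor of at most $\mathrm{Tow}(O(1/\varepsilon))$. A quantity is *elementary* in some parameters if it, and the time needed to compute it, are bounded by a fixed number of iterated exponentials of those parameters.

A probability is *negligible* if it is at most $n^\beta\exp(-n^{1/3}/\beta)$ for some $\beta=O_\varepsilon(1)$. We may assume that $n$ exceeds any given threshold of size $O_\varepsilon(1)$, since otherwise we store the whole graph. It therefore suffices to prove that the failure probability is negligible.

For an edge vector $x$, write $x(v)=\sum_{e\ni v}x_e$. We use the following standard results.

* **Edmonds [9].** A vector $x\ge0$ is a convex combination of matchings if $x(v)\le1$ for all $v$ and every odd vertex set $Y$ spans $x$-mass at most $(|Y|-1)/2$.
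* **Duan–Pettie [7].** A $(1-\varepsilon)$-approximate maximum-weight matching of a stored graph can be computed deterministically in time $O(\varepsilon^{-1}\log\varepsilon^{-1})$ times its size.
* **Efron–Stein and McDiarmid (see [5]).** Let $Z$ be a function of $t$ independent variables, and let $Z^{(i)}$ result from resampling the $i$th one. Then $\operatorname{Var}Z\le\frac12\sum_i\mathbb E(Z-Z^{(i)})^2$. If each variable can change $Z$ by at most $\Lambda$, then $\Pr[Z\ge\mathbb EZ+u]\le\exp(-2u^2/(t\Lambda^2))$.
* **Chernoff–Hoeffding bounds.** These also hold for the indicators of a uniformly random subset of fixed size, which are negatively associated [8].

### The block model

Until Section 6 we work in the following model. Every edge is assigned independently and uniformly to one of $T$ blocks. The blocks arrive in order, each internally in random order, and the algorithm is told where each block ends.

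The *history* is the ordered contents of the blocks read so far. Given the history of $t$ blocks, the next block contains each unread edge independently with probability $p=1/(T-t)\ge1/T$. Since $G$ is fixed, the history determines the set of unread edges, although the algorithm does not know this set.

A *greedy scan* of a block maintains a state that declares each edge *open* or *closed*. An arriving closed edge leaves the state unchanged. An arriving open edge is *accepted* and may change the state, but a closed edge never becomes open.

The next lemma is a form of the residual sparsity property used in [11]. Its proof is the deferred-coin argument of [14].

**Lemma 3.** *Condition on any history, and let $a$ be the number of edges accepted by a greedy scan of the next block. Except with negligible probability, at most $2T\max(a,n_1)$ edges of later blocks are open at the end of the scan.*

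*Proof.* Generate the block by going through all unread edges in random order and tossing a coin of bias $p$ for each. Consider only the coins of edges that are open when their turn comes. They form an initial segment of an i.i.d. sequence, and exactly $a$ of them are heads. Every edge that is open at the end contributed a coin to this segment.

For $2Tn_1\le t\le m$, the first $t$ coins of the sequence contain fewer than $t/(2T)$ heads with probability at most $e^{-t/(8T)}\le e^{-n_1/4}$. Take a union bound over $t$. ∎

## 3. Two local tools

### 3.1 A near-optimal random matching with local marginals

The following is the correlation-decay method for the monomer–dimer model [3]. We include the simple version that we need.

**Lemma 4.** *Let $\Delta$ and $1/\eta$ be positive integers. There is an integer $r$, elementary in $\Delta$ and $1/\eta$, with the following property. For every graph $H$ of maximum degree at most $\Delta$ with real edge values $c_e\le1$, there is a random matching $\mathbf M$ of $H$ such that:*

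1. *$\mathbb E\,c(\mathbf M)\ge c(M')-2|E(H)|/\Delta$ for every matching $M'$ of $H$.*
2. *From the radius-$r$ ball around $v$ one can deterministically compute $\tilde\theta_v\in[0,1]$ within $\eta$ of $\theta_v=\Pr[v\text{ is unmatched in }\mathbf M]$.*

*Proof.* Put $\gamma_e=2^{\lfloor\Delta c_e\rfloor}$. Choose $\mathbf M$ with probability $\prod_{e\in\mathbf M}\gamma_e/Z(H)$, where $Z(H)$ is the normalizing sum. The entropy of $\mathbf M$ is at most $|E(H)|$ bits, and
$$\mathrm{Entropy}(\mathbf M)+\mathbb E\sum_{e\in\mathbf M}\lfloor\Delta c_e\rfloor=\log_2Z(H)\ge\sum_{e\in M'}\lfloor\Delta c_e\rfloor .$$
Removing the floors costs at most another $|E(H)|$. This proves (1).

Splitting $Z(H)$ according to the edge at $v$ gives
$$\theta_v(H)=\frac{Z(H-v)}{Z(H)}=\Big(1+\sum_{u\sim v}\gamma_{uv}\,\theta_u(H-v)\Big)^{-1}.$$
Define $\tilde\theta_v$ by unrolling this recursion to depth $r$ and using the value $1$ at that depth. With $\Gamma=1+\Delta2^\Delta$, all true and approximate values lie in $[1/\Gamma,1]$.

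On the region $t_u\le0$, the gradient of $(t_u)\mapsto-\ln(1+\sum_u\gamma_{uv}e^{t_u})$ has $\ell_1$-norm at most $1-1/\Gamma$. Therefore
$$|\tilde\theta_v-\theta_v|\le|\ln\tilde\theta_v-\ln\theta_v|\le(1-1/\Gamma)^r\ln\Gamma .$$
This is at most $\eta$ for $r=\Gamma^2/\eta$. ∎

### 3.2 Estimating local labels from an edge sample

**Lemma 5.** *For positive integers $h,T$ and $\delta\in(0,1)$ there is a rational polynomial $P$ with $P(0)=1$ and*
$$\sum_{d\ge1}d^h\,|P(d)|\,e^{-d/T}\le\delta .$$
*Its degree and the numerators and denominators of its coefficients are elementary in $h,T,1/\delta$.*

*Proof.* For a positive integer $L$, consider the entire function
$$\Phi(x)=\Big(\frac{\sin(2\sqrt x)}{2\sqrt x}\Big)^{2L}.$$
It has rational Taylor coefficients, $\Phi(0)=1$, and $|\Phi(d)|\le(4d)^{-L}$ for $d\ge1$.

The series of $\sin(2z)/(2z)$ is dominated coefficientwise by that of $e^{2z}$. Hence the coefficient of $x^j$ in $\Phi$ has absolute value at most $(4L)^{2j}/(2j)!\le(16L^2)^j/(j!)^2$. Let $P$ be the Taylor polynomial of $\Phi$ of degree $b\ge200L^2T$. Then
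$$|P(d)-\Phi(d)|\le\sum_{j>b}\frac{(32L^2T)^j}{j!}\cdot\frac{(d/2T)^j}{j!}\le2^{-b}e^{d/(2T)} .$$
For $L\ge h+2$, the sum in the statement is therefore at most
$$4^{-L}\sum_{d\ge1}d^{-2}+2^{-b}\sum_{d\ge1}d^he^{-d/(2T)}\le2\cdot4^{-L}+2^{-b}\,h!\,(4T)^{h+1}.$$
Choose $L$ and then $b$ to make each term at most $\delta/2$. ∎

Fix a set $V_0\subseteq V$ and a finite set $\Sigma$, and put $\Omega=V_0\times\Sigma$. Consider weighted graphs $H$ with $V(H)\subseteq V$ and maximum degree at most $\Delta$. A *label rule of radius $\rho$* assigns a label $s_v(H)\in\Sigma$ to each $v\in V(H)\cap V_0$. The label depends only on the subgraph induced by the vertices within distance $\rho$ of $v$, including vertex names and edge weights.

For an arbitrary edge set $C$, call a vertex *low* if its degree in $C$ is at most $\Delta$. Let $H(C)$ be the subgraph of $(V,C)$ induced by the low vertices, and put
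$$U(C)=\{(v,s_v(H(C))):v\in V_0\text{ is low}\}\subseteq\Omega .$$

**Lemma 6.** *Given $\Delta,\rho,T$ and $\tau\in(0,1)$, there is a number $\Lambda$, elementary in $\Delta,\rho,T,1/\tau$, with the following property. For every label rule of radius $\rho$ and every $p\in[1/T,1/2]$, there is a map $X(C^-,S)\in\mathbb R^\Omega$ such that, for every edge set $C=C^-\sqcup C^+$:*

1. *If $S$ contains each edge of $C^+$ independently with probability $p$, then $\|\mathbb EX-\mathbf 1_{U(C)}\|_1\le\tau|V_0|$.*
2. *For every $S\subseteq C^+$, adding or removing one edge changes $X$ by at most $\Lambda$ in $\ell_1$-norm.*

*Computing $X(v,\cdot)$ takes an elementary number of adjacency-list steps in $C^-\cup S$ and of evaluations of the rule on graphs of elementary size.*

*Proof.* Put $Q=(\Delta+1)^\rho$ and $q=Q\Delta$. For an edge set $F$ and a vertex set $Y$, let $F\langle Y\rangle$ be the set of edges of $F$ touching $Y$, and let $F[Y]$ be the graph induced on $Y$.

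*Expansion into patterns.* Let $\mathbf e_v(H)\in\mathbb R^\Sigma$ be the unit vector of the label $s_v(H)$, and define
$$\mu_v(H)=\sum_{Y:\,v\in Y\subseteq V(H)}(-1)^{|V(H)\setminus Y|}\,\mathbf e_v(H[Y]).$$
Möbius inversion gives $\mathbf e_v(H)=\sum_{Y\ni v}\mu_v(H[Y])$.

Suppose $H$ has a vertex $u$ at distance more than $\rho$ from $v$. Then the terms of $\mu_v(H)$ with and without $u$ cancel in pairs. Hence $\mu_v(H)=0$ unless $H$ is connected and has at most $Q$ vertices. In all cases $\|\mu_v(H)\|_1\le2^Q$.

A *pattern at $v$* is a pair $(Y,F)$ such that:

* $v\in Y$ and $|Y|\le Q$;
* $F$ is a set of weighted edges, each touching $Y$, and $F[Y]$ is connected;
* every vertex of $Y$ has degree at most $\Delta$ in $F$.

In particular $|F|\le q$. If $F=C\langle Y\rangle$, then all vertices of $Y$ are low and $F[Y]=H(C)[Y]$. Therefore
$$\mathbf 1_{U(C)}(v,\cdot)=\sum_{\substack{(Y,F)\text{ pattern at }v\\F=C\langle Y\rangle}}\mu_v(F[Y]).\tag{1}$$
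When $v$ is not low, the sum is empty, as it should be.

We will use the following count twice.

> $(*)$ In any graph, the number of patterns $(Y,F)$ made of its edges, such that $Y$ contains a given vertex and touches at most $\kappa$ edges of the graph, is at most $(\kappa+1)^{2q}$.

To see this, grow $Y$ from the given vertex. At each of at most $Q$ steps, either stop or follow one of at most $\kappa$ edges. Then choose $F$ in at most $(\kappa+1)^q$ ways.

*The estimator.* Take $P$ from Lemma 5 with $h=2q$ and $\delta=\tau2^{-Q}(3q)^{-2q}$. Write $P(d)=\sum_{j=0}^b\alpha_j\binom dj$. Put $\varphi(j)=\alpha_j(1/p-1)^j$ for $j\le b$, and $\varphi(j)=0$ for $j>b$. Then
$$\psi(d):=\mathbb E\,\varphi(\mathrm{Bin}(d,p))=(1-p)^dP(d).$$
Define
$$X(v,\cdot)=\sum_{\substack{(Y,F)\text{ pattern at }v\\C^-\langle Y\rangle\subseteq F\subseteq C^-\cup S}}\mu_v(F[Y])\;p^{-|F\cap S|}\;\varphi\big(|S\langle Y\rangle\setminus F|\big).$$

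*Bias.* Fix a pattern with $C^-\langle Y\rangle\subseteq F\subseteq C$, and let $d=|C\langle Y\rangle\setminus F|$. These $d$ edges lie in $C^+$ and are sampled independently of $F\cap C^+$. So the pattern contributes $\mu_v(F[Y])\,\psi(d)$ in expectation.

Since $\psi(0)=1$, the patterns with $d=0$ contribute exactly (1). For $d\ge1$, $(*)$ bounds the number of patterns by $(q+d+1)^{2q}\le(3qd)^{2q}$. Their total contribution has $\ell_1$-norm at most
$$2^Q\sum_{d\ge1}(3qd)^{2q}|P(d)|e^{-d/T}\le\tau .$$
Summing over $v\in V_0$ proves the first claim.

*Sensitivity.* In a nonzero term, $Y$ touches at most $q+b$ edges of $C^-\cup S$. Changing one edge of $S$ affects only terms in which $Y$ contains an endpoint of that edge. Count the two endpoints, the two versions of $S$, and the at most $Q$ choices of $v\in Y$. By $(*)$, at most $4Q(q+b+1)^{2q}$ nonzero terms are involved. Each has norm at most $2^QT^{q+b}\max_j|\alpha_j|$. Let $\Lambda$ be the product of these two bounds.

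Finally, the growth procedure in $(*)$, with $\kappa=q+b$, enumerates all nonzero terms at $v$. ∎

## 4. The algorithm in the block model

In Sections 4 and 5 the weights lie in $\{1/W,2/W,\dots,1\}$. Set
$$k=\frac{2W}{\varepsilon},\quad\eta=\frac{\varepsilon^2}{200W^3},\quad R=\eta^{-2},\quad J=3\eta^{-4},\quad\xi=\frac\eta J,\quad T=\frac{1+2gRJ}{\varepsilon}.$$

**Proposition 7.** *There is a deterministic algorithm in the block model that, if $\nu(G)\ge n_1$, outputs a matching of weight at least $(1-7\varepsilon)\mathrm{OPT}$ except with negligible probability. On every input and at every moment it uses $O_\varepsilon(\nu'+n_1)$ words, where $\nu'$ is the matching number of the edges read so far. Its amortized time per edge is $O_\varepsilon(\log n)$.*

The algorithm reads one initial block and then runs $g$ *phases*. A phase has $R$ *epochs*, an epoch has $J$ *rounds*, and a round reads two blocks. This uses the first $\varepsilon T$ blocks. The remaining blocks form the *tail*.

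The final state of every greedy scan is kept as a *filter*. From then on, every arriving edge that is open in this state is *selected* and stored. All accepted edges are stored as well.

### 4.1 The initial block

Start with $V_0=\emptyset$ and run the following greedy scan. An edge $e$ is open in two cases:

* neither endpoint is in $V_0$; or
* exactly one endpoint $u$ is in $V_0$, and $u$ has fewer than $k$ *leaves* of weight $w_e$.

On accepting $e$, add its endpoints to $V_0$. In the second case, the new vertex becomes a leaf of $u$ of weight $w_e$. Closed edges stay closed, and a vertex is a leaf of at most one other vertex.

After this block $V_0$ is fixed. Put $N=|V_0|+n_1$. The accepted edges cover $V_0$ and form a graph of maximum degree at most $kW+1$. This graph has a vertex cover of size at most $2\nu'$, so
$$|V_0|\le4(kW+1)\nu' .\tag{2}$$

Let $C_0$ consist of the accepted edges and all edges that this first filter will ever select. For $1\le i\le g$, let $C_i$ consist of $C_{i-1}$ and all edges that the filters of phase $i$ will ever select.

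The set $C_i$ is determined by the history at the end of phase $i$. The algorithm recognizes its edges on arrival, and stores each with the least such index $i$.

### 4.2 Parameters of a phase

Put $D_0=3T$. In phase $i$ write $C=C_{i-1}$ and $D=D_{i-1}$. Define, in this order:

* $\Delta=2D/\eta$;
* $r$ from Lemma 4, for $\Delta$ and $\eta$;
* $\Lambda$ from Lemma 6, for $\Delta$, $\rho=Rr$, $T$ and $\tau=\xi/3$;
* $K=\lceil18D\Lambda^2/(\eta\xi)^2\rceil$;
* $D_i=D+2TRJK/\eta^2$.

Note that $\Lambda$ does not depend on $K$. All these numbers are elementary in $D_{i-1}$. Since there are $g=1/\varepsilon$ phases, they are all at most $\mathrm{Tow}(O(1/\varepsilon))$.

Let $\Sigma=\{0,\eta^2,2\eta^2,\dots,1\}$ and $\Omega=V_0\times\Sigma$, so that $|\Omega|\le2N/\eta^2$. We call $(v,s)\in\Omega$ a *copy* of $v$. The copies of an edge $uv$ inside $V_0$ are the pairs $\{(u,s),(v,s')\}$ with $s,s'\in\Sigma$. Other edges have no copies.

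### 4.3 The label rule of an epoch

Epoch $j$ of the phase will produce a stored table $\pi_j:\Omega\to[0,1]$. For any weighted graph $H$ of maximum degree at most $\Delta$, these tables define labels $s_v^j\in\Sigma$ for $v\in V(H)\cap V_0$. Start with $s_v^1=0$, and pass from $j$ to $j+1$ as follows.

1. Put $y_v^j=\pi_j(v,s_v^j)$ for $v\in V(H)\cap V_0$, and $y_v^j=0$ for all other vertices.
2. Apply Lemma 4 to $H$ with $c_{uv}=w_{uv}-y_u^j-y_v^j$. This gives $\mathbf M^j$, $\theta^j$ and $\tilde\theta^j$.
3. Let $s_v^{j+1}$ be $\max(0,\,y_v^j-\eta\tilde\theta_v^j)$, rounded down to a multiple of $\eta^2$.

With $\pi_1,\dots,\pi_{j-1}$ fixed, $s^j$ is a label rule of radius $(j-1)r\le\rho$. During epoch $j$ the algorithm can evaluate this rule on any given small graph.

The *true copies* in epoch $j$ are the elements of $U=U(C)$ for the rule $s^j$. The history determines $U$, but the algorithm does not know it.

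### 4.4 Epoch $j$

Initialize the *prices* by $\pi(v,s)=s$ for all $(v,s)\in\Omega$. Then perform the following round $J$ times.

> **Scan (one block).** Call a copy $\{a,a'\}$ of an edge $e$ *admissible* if
> $$\pi(a)+\pi(a')+\eta\le w_e .$$
> Start with the empty graph $B$ on $\Omega$. An edge is open if it has an admissible copy whose two ends both have degree less than $K$ in $B$. When an open edge arrives, go through its admissible copies in a fixed order. Insert into $B$ each one whose ends still have degree less than $K$. Keep the current prices and the final degrees as a filter.
>
> **Update (one block).** Let $C^-$ be the set of edges of $C$ that arrived before this block, and let $S$ be the set of edges of $C$ in this block. Compute $X=X(C^-,S)$ by Lemma 6, for the rule $s^j$ and this block's probability $p$. Let $A$ be the adjacency matrix of $B$ divided by $K$. Let $\hat\lambda$ be $AX$ with each coordinate clipped to $[0,1]$. Set
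> $$\pi\leftarrow\pi+\eta\hat\lambda .$$

After the last round, store $\pi$ as $\pi_j$.

Prices never decrease within an epoch. The price of a copy changes only if that copy has a neighbour in $B$, and then its price is at most $1-\eta$. So all prices stay in $[0,1]$.

### 4.5 Output and resources

At the end of the stream, apply the Duan–Pettie algorithm to the stored edges. If at any time more than $D_gN$ edges of $C_g$ have arrived, abort and output the empty matching.

A round accepts at most $K|\Omega|/2\le KN/\eta^2$ edges. There are $O_\varepsilon(1)$ filters and tables, each with $O_\varepsilon(|V_0|)$ entries. The numbers $1/p$ and the coordinates of $\mu_v$ are integers, and the $\alpha_j$ are fixed rationals. Hence all prices in a phase have a common denominator of size $O_\varepsilon(1)$, and exact arithmetic is possible. Together with (2), this gives the space bound of Proposition 7.

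Using balanced search trees, an arrival takes $O_\varepsilon(\log n)$ time. Each update, and the final computation, takes $O_\varepsilon(\log n)$ time per stored edge. This gives the time bound.

## 5. Analysis

Assume $\nu(G)\ge n_1$. Since $\mathrm{OPT}\ge\nu(G)/W$, inequality (2) gives $N\le9kW\nu(G)\le18W^3\mathrm{OPT}/\varepsilon$. Hence
$$11\eta N\le\varepsilon\,\mathrm{OPT}.\tag{3}$$

Fix an optimal matching $M^*$. In each round let $\lambda=A\mathbf 1_U$. Thus $\lambda_a\in[0,1]$ is the number of true neighbours of $a$ in $B$, divided by $K$.

We analyse the algorithm without the abort rule. Event (E1) below ensures that this rule is never triggered.

**Lemma 8.** *Except with negligible probability, all of the following hold.*

* **(E1)** *$|C_i|\le D_iN$ for $0\le i\le g$.*
* **(E2)** *In every round, $\|\hat\lambda-\lambda\|_1\le\xi N$.*
* **(E3)** *The edges of $M^*$ in the tail weigh at least $(1-2\varepsilon)\mathrm{OPT}$.*

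*Proof.* The initial scan accepts at most $|V_0|$ edges, so Lemma 3 gives $|C_0|\le3TN$. By the same lemma, each later filter selects at most $2TKN/\eta^2$ edges. This proves (E1).

For (E2), condition on a history up to an update block for which $|C|\le DN$. This fixes $N$, $C$, $C^-$, the label rule, $U$ and $A$. The set $S$ is an independent $p$-sample of $C\setminus C^-$, with $p\in[1/T,1/2]$.

Each column of $A$ has at most $K$ nonzero entries, all equal to $1/K$. So for every vector $z$,
$$\|Az\|_1\le\|z\|_1,\qquad\|Az\|_2\le\|z\|_1/\sqrt K .$$
Lemma 6(1) gives $\|A\,\mathbb EX-\lambda\|_1\le\xi N/3$.

Sum the Efron–Stein inequality over the coordinates of $AX$ and use Lemma 6(2). This gives $\mathbb E\|AX-A\,\mathbb EX\|_2^2\le DN\Lambda^2/K$. By Cauchy–Schwarz and the choice of $K$,
$$\mathbb E\|AX-A\,\mathbb EX\|_1\le\sqrt{\frac{2N}{\eta^2}\cdot\frac{DN\Lambda^2}{K}}\le\frac{\xi N}3 .$$
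One edge changes $\|AX-A\,\mathbb EX\|_1$ by at most $\Lambda$. By McDiarmid's inequality, this norm exceeds $2\xi N/3$ with probability at most $\exp(-2\xi^2N/(9D\Lambda^2))$. That is negligible, since $N\ge n_1$. Clipping cannot increase the distance to $\lambda$, so (E2) follows.

Each edge lies outside the tail independently with probability $\varepsilon$. By Hoeffding's inequality, (E3) fails with probability at most $\exp(-2\varepsilon^2\mathrm{OPT})$. This is negligible, since $\mathrm{OPT}\ge n_1/W$. ∎

The rest of this section is deterministic and assumes (E1)–(E3).

**Lemma 9.** *There is a matching $M$ with $w(M)\ge(1-3\varepsilon)\mathrm{OPT}$ in which every edge either belongs to $C_0$ or is a tail edge inside $V_0$.*

*Proof.* Let $M^\circ$ be the part of $M^*$ in the tail. Consider an edge $e\in M^\circ$ that is neither in $C_0$ nor inside $V_0$. It is closed for the initial filter. So it has exactly one endpoint $u\in V_0$, and $u$ has $k$ leaves of weight $w_e$.

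These sets of $k$ leaves are disjoint for different edges $e$. Hence at most $2|M^\circ|/k$ of them are entirely covered by $M^\circ$. Delete the corresponding edges. This costs at most $2|M^\circ|/k=\varepsilon|M^\circ|/W\le\varepsilon\,w(M^\circ)$.

Replace every other such $e$ by the accepted edge from $u$ to one of these leaves not covered by $M^\circ$. The new edge has the same weight and belongs to $C_0$, and the result is a matching. ∎

### 5.1 One epoch

Fix a phase $i$. From now on $s^j,y^j,\theta^j,\mathbf M^j$ refer to the actual graph $H=H(C)$, where $C=C_{i-1}$. Let $V_1$ be the set of low vertices in $V_0$. By (E1), at most $2|C|/\Delta\le\eta N$ vertices of $V$ are not low. Below, $\|\cdot\|$ is the Euclidean norm on $\mathbb R^{V_1}$.

For epoch $j$, define an edge vector $z^j$. Put $z_e^j=1/K$ if, in some round of the epoch, $B$ contains a copy of $e$ with both ends in $U$. Otherwise put $z_e^j=0$.

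Each edge lies in just one block and has at most one copy inside $U$. Hence, for $v\in V_1$ with true copy $a$, the value $z^j(v)$ is the sum of $\lambda_a$ over the rounds of the epoch. The vector $z^j$ is supported on stored edges inside $V_1$.

**Lemma 10.** *Every epoch $j$ satisfies the following.*

1. *There is a set $Z\subseteq V_1$ with $|Z|\le\eta N$ such that $y_u^j+y_v^j\ge w_{uv}-\eta$ for every tail edge $uv\notin C_i$ inside $V_1\setminus Z$.*
2. $\displaystyle\sum_{v\in V_1}\Big|z^j(v)-\frac{y_v^j-s_v^j}{\eta}\Big|\le\eta N.$
3. $\displaystyle w\cdot z^j\ge\frac{\|y^j\|^2-\|s^j\|^2}{2\eta}-\eta N.$

*Proof.* Index the rounds by $t$, and let $\pi^t$ be the prices during the scan of round $t$. By (E2),
$$\sum_t\|\hat\lambda^t-\lambda^t\|_1\le J\xi N=\eta N.\tag{4}$$
During the epoch, the price of the true copy of $v$ rises from $s_v^j$ to $y_v^j$ in steps $\eta\hat\lambda^t_a$. So (4) gives part 2.

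For part 1, recall that prices stay in $[0,1]$, so $\sum_t\|\hat\lambda^t\|_1\le|\Omega|/\eta$. Double counting and (4) give
$$\sum_t\sum_{a\in U}\frac{\deg_{B^t}(a)}K=\sum_t\|\lambda^t\|_1\le\frac{2N}{\eta^3}+\eta N\le J\eta N .$$
Hence in some round $t$ at most $\eta N$ true copies have degree $K$. Let $Z$ be the set of their vertices.

A tail edge $uv\notin C_i$ is closed for the filter of round $t$. If $u,v\in V_1\setminus Z$, both true copies have degree less than $K$, so the copy of $uv$ joining them is not admissible. Their prices therefore sum to more than $w_{uv}-\eta$. These prices only rise during the rest of the epoch, which proves part 1.

For part 3, an admissible copy $\{a,a'\}$ of $e$ satisfies $w_e\ge(\pi^t(a)+\eta/2)+(\pi^t(a')+\eta/2)$. Also $\pi^t(a)+\eta/2\le1$ whenever $\lambda_a^t$ or $\hat\lambda_a^t$ is nonzero. Using (4),
$$w\cdot z^j\ge\sum_t\sum_{a\in U}\Big(\pi^t(a)+\frac\eta2\Big)\lambda_a^t\ge\sum_t\sum_{a\in U}\Big(\pi^t(a)+\frac\eta2\Big)\hat\lambda_a^t-\eta N .$$
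For $0\le\hat\lambda\le1$ we have
$$\Big(\pi+\frac\eta2\Big)\hat\lambda\ge\frac{(\pi+\eta\hat\lambda)^2-\pi^2}{2\eta}.$$
The sum over $t$ now telescopes to give part 3. ∎

### 5.2 One phase

Let $M$ be the matching from Lemma 9, and put $\omega_i=w(M)-w\big(M\cap(C_i\setminus C_{i-1})\big)$.

**Lemma 11.** *For every phase $i$, the edges stored at the end of the stream contain a matching of weight at least $(\omega_i-11\eta N)/(1+\eta)$.*

*Proof.* Let $x_e^j=\Pr[e\in\mathbf M^j]$, and define
$$\bar x=\frac1R\sum_{j=1}^Rx^j,\qquad\bar z=\frac1R\sum_{j=1}^Rz^j,\qquad\zeta=\bar x+\bar z .$$
The vector $\zeta$ is supported on stored edges. We bound its weight and its vertex loads, and then round it.

*Weight.* Fix an epoch $j$, and take $Z$ from Lemma 10(1). Let $M_1=M\cap E(H)$, and let $M_2$ consist of the edges of $M\setminus C_i$ inside $V_1\setminus Z$.

By Lemma 9, all edges of $M\setminus C_i$ are tail edges inside $V_0$. So an edge of $M$ outside $M_1\cup M_2$ either lies in $C_i\setminus C_{i-1}$, or touches $Z$ or a vertex that is not low. Hence
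$$w(M_1)+w(M_2)\ge\omega_i-2\eta N .$$

For the values $c$ of this epoch, $\mathbb E\,c(\mathbf M^j)=w\cdot x^j-\sum_{v\in V_1}y_v^j(1-\theta_v^j)$. Apply Lemma 4(1) to $M_1$, and then Lemma 10(1) to the at most $N$ edges of $M_2$:
$$\begin{aligned}
w\cdot x^j+\sum_{v\in V_1}y_v^j\theta_v^j&\ge w(M_1)+\sum_{v\in V_1\setminus V(M_1)}y_v^j-\eta N\\
&\ge w(M_1)+w(M_2)-2\eta N\ \ge\ \omega_i-4\eta N .
\end{aligned}\tag{5}$$

The definition of $s^{j+1}$ gives $(s_v^{j+1})^2\le(y_v^j-\eta\tilde\theta_v^j)^2\le(y_v^j)^2-2\eta y_v^j\tilde\theta_v^j+\eta^2$. Since $|\tilde\theta_v^j-\theta_v^j|\le\eta$ and $y_v^j\le1$,
$$\sum_{v\in V_1}y_v^j\theta_v^j\le\frac{\|y^j\|^2-\|s^{j+1}\|^2}{2\eta}+2\eta N .\tag{6}$$
Combining (5), (6) and Lemma 10(3) yields
$$w\cdot(x^j+z^j)\ge\omega_i-7\eta N+\frac{\|s^{j+1}\|^2-\|s^j\|^2}{2\eta}.$$
Average over $j$ and use $s^1=0$. This gives $w\cdot\zeta\ge\omega_i-7\eta N$.

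*Loads.* Vertices outside $V_1$ have $\zeta(v)=\bar x(v)\le1$. For $v\in V_1$, the definition of $s^{j+1}$ gives $s_v^{j+1}\ge y_v^j-\eta\theta_v^j-2\eta^2$. Therefore
$$x^j(v)+z^j(v)-1=z^j(v)-\theta_v^j\le\Big(z^j(v)-\frac{y_v^j-s_v^j}\eta\Big)+\frac{s_v^{j+1}-s_v^j}\eta+2\eta .$$
The middle term averages over $j$ to at most $1/(\eta R)=\eta$. With Lemma 10(2) we obtain
$$\sum_v\max(0,\zeta(v)-1)\le4\eta N .$$
Remove the excess mass at the overloaded vertices, one vertex at a time. Since weights are at most $1$, this leaves a vector $0\le\zeta'\le\zeta$ with all loads at most $1$ and $w\cdot\zeta'\ge\omega_i-11\eta N$.

*Rounding.* Consider an odd set of $t\ge3$ vertices. If $t>1/\eta$, it spans $\zeta'$-mass at most $t/2\le(1+\eta)(t-1)/2$.

Now let $t\le1/\eta$. The vector $\bar x$ is a convex combination of matchings. Also $\bar z_e\le1/(RK)\le\eta^2$, because each edge lies in just one block. So the set spans mass at most
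$$\frac{t-1}2+\eta^2\binom t2\le(1+\eta)\frac{t-1}2 .$$
By Edmonds' theorem, $\zeta'/(1+\eta)$ is a convex combination of matchings of stored edges. One of them has the required weight. ∎

**Proof of Proposition 7.** The $g$ sets $C_i\setminus C_{i-1}$ are disjoint. So some phase has $\omega_i\ge(1-\varepsilon)w(M)\ge(1-4\varepsilon)\mathrm{OPT}$. By Lemma 11 and (3), the stored edges contain a matching of weight at least $(1-6\varepsilon)\mathrm{OPT}$. The output therefore has weight at least $(1-7\varepsilon)\mathrm{OPT}$. The resource bounds were proved in Section 4.5. ∎

## 6. Proof of Theorem 1

We remove the assumptions of Proposition 7 one at a time.

### 6.1 Deterministic block boundaries

Suppose $m$ is known and divisible by $T$. Cut the random-order stream into $T$ equal blocks and run the algorithm of Proposition 7. This input has exactly the distribution of the block model, conditioned on all blocks having size $m/T$.

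There are at most $(m+1)^T$ vectors of block sizes, and the equal vector is the most likely one. So conditioning multiplies the failure probability by at most $(m+1)^T$, and it remains negligible.

### 6.2 Unknown length and small matchings

**Proposition 12.** *For weights in $\{1/W,\dots,1\}$, there is a deterministic algorithm for random-order streams of unknown length that has ratio $1-11\varepsilon$ except with negligible probability. It always uses $O_\varepsilon(\nu'+n^{2/3})$ words, where $\nu'$ is the matching number of the edges read so far, and amortized time $O_\varepsilon(\log n)$ per edge.*

*Proof.* Run the following two procedures in parallel and return the best matching found.

*A procedure for $\nu(G)<2n_1$.* This is a standard kernel for small matchings (compare [6]). For each weight value, greedily keep a maximal subgraph of maximum degree at most $4n_1$ among the edges of that weight. Abandon the procedure if one of these subgraphs exceeds $16n_1^2$ edges. This cannot happen if $\nu(G)<2n_1$, because $G$ then has a vertex cover of size less than $4n_1$.

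In that case the kept edges contain an optimal matching. To see this, take an optimal matching with as many kept edges as possible, and suppose one of its edges was not kept. An endpoint of that edge has $4n_1$ kept edges of the same weight. One of them leads to an unmatched vertex and can be swapped in, a contradiction. Apply Duan–Pettie to the kept edges.

*A procedure for $\nu(G)\ge2n_1$.* Put $t_0=1$ and $t_{j+1}=\lceil(1+\varepsilon)t_j\rceil$. For each $j$, run the algorithm of Section 6.1 on the segment at positions
$$\varepsilon Tt_j+1,\ \dots,\ (1+\varepsilon)Tt_j ,$$
which has length $Tt_j$. Only $O(\varepsilon^{-1}\log\varepsilon^{-1})$ runs are active at any moment. Keep the best output of a completed run.

Let $j$ index the last segment that fits in the stream. Then $m<(1+\varepsilon)^2T(t_j+1)$. Since $n$ is large, $m\ge2n_1\ge T/\varepsilon$, and so $Tt_j\ge(1-3\varepsilon)m$.

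The edges of this segment form a uniformly random subset of that size. Except with negligible probability, this subset retains a $1-4\varepsilon$ fraction of the weight of an optimal matching, and at least half the edges of a maximum-cardinality matching. Given the subset, its order is uniform. So Section 6.1 applies and gives ratio $(1-4\varepsilon)(1-7\varepsilon)\ge1-11\varepsilon$. ∎

### 6.3 General weights

We use the weight windows of Gupta and Peng [12], as do [10, 13]. We also discard light windows, which keeps the total space linear.

For each integer $i$, *window $i$* consists of the edges with weight in $[g^i,g^{i+g-1})$. Every edge belongs to $g-1$ windows, and the edges of each window arrive in uniformly random order. On window $i$, run Proposition 12 with the weights $\lfloor w_e/g^{i-1}\rfloor/W$, starting when its first edge arrives. The rounding loses at most an $\varepsilon$ fraction of each weight.

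There are at most $gm$ nonempty windows. So, except with negligible probability, each of these runs would return a $(1-12\varepsilon)$-approximation for its window if allowed to finish.

**Discarding windows.** Each live window also maintains a greedy maximal matching, of current size $\gamma_i$. Let $L$ be the largest value of $g^i\gamma_i$ observed so far. Then $L$ is nondecreasing and $L\le\mathrm{OPT}$. Permanently discard window $i$, whether or not it has started, as soon as
$$g^{i+g-1}\le\varepsilon L/n .$$
Every edge of a discarded window weighs at most $\varepsilon\,\mathrm{OPT}/n$. Such edges contribute at most $\varepsilon\,\mathrm{OPT}$ to any matching.

**Space and time.** A nonempty live window satisfies $L/(nW)<g^i\le L$ and $\gamma_i\le L/g^i$. So there are $O(\log(nW))$ such windows, and a geometric series gives $\sum_i\gamma_i\le2nW$. The edges read so far in window $i$ have matching number at most $2\gamma_i$. By Proposition 12, the total space is
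$$O_\varepsilon\Big(\sum_i\big(\gamma_i+n^{2/3}\big)\Big)=O_\varepsilon(n).$$
Each edge is passed to at most $g-1$ windows, so the total time is $O_\varepsilon((m+n)\log n)$.

**Output.** For each residue $a$ modulo $g$, merge the outputs of the surviving windows $i\equiv a\pmod g$. Go from the heaviest window to the lightest, keeping each edge that is disjoint from those already kept. Return the heaviest of these $g$ matchings.

The windows of residue $a$ are disjoint. They omit exactly the edges with $\lfloor\log_gw_e\rfloor\equiv a-1\pmod g$. For some $a$, the omitted edges of a fixed optimal matching weigh at most $\varepsilon\,\mathrm{OPT}$. For this $a$, the outputs of the surviving windows have total weight at least $(1-12\varepsilon)(1-2\varepsilon)\mathrm{OPT}$.

An edge $e$ kept from window $i$ blocks at most two edges from each lighter window of that residue. The blocked edges have total weight at most
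$$2g^{i-1}(1+g^{-g}+g^{-2g}+\cdots)\le3\varepsilon\,w_e .$$
The merged matching therefore has weight at least
$$\frac{(1-12\varepsilon)(1-2\varepsilon)}{1+3\varepsilon}\,\mathrm{OPT}\ge(1-17\varepsilon)\,\mathrm{OPT}.$$

The algorithm is deterministic and its failure probability is negligible. All its constants are computable from $\varepsilon$ and bounded by $\mathrm{Tow}(O(1/\varepsilon))$. Rescaling $\varepsilon$ proves Theorem 1. ∎

## 7. Remarks

The number of live windows does not depend on the range of the weights. For positive rational weights with $b$-bit numerators and denominators, the same algorithm uses $O_\varepsilon(n(b+\log n))$ bits and polynomial time.

We do not claim that the dependence on $\varepsilon$ is optimal. Corollary 2 achieves error $O(1/\log^*n)$ in semi-streaming space, while [1] rules out some error of order $1/\log n$. The correct rate between these two remains open.
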